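\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\ww}{\mathbf w}

\begin{document}

\title{Spin Macdonald polynomials with finite product expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Buch's finiteness theorem for stable Grothendieck polynomials to the Macdonald level. We construct symmetric polynomials in four parameters $(q,t,u,v)$ whose degrees grow with the number of variables, but whose products and coproducts have finite expansions independent of that number. Their span is a polynomial ring, with one factorised generator for each binary Lyndon word of length at least two. The generators come from periodic orbits of two non-commuting M\"obius maps. The polynomials have a finite-dimensional matrix product form and a Cauchy identity. They specialise to the Macdonald, spin Hall--Littlewood, spin $q$-Whittaker and Grothendieck polynomials.
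\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Macdonald polynomials $P_\lambda(y;q,t)$ \cite{Mac} admit spin deformations on each of the lines $q=0$ and $t=0$. These are the spin Hall--Littlewood functions \cite{Bor,BP} and the spin $q$-Whittaker polynomials \cite{BW}, and both contain the stable Grothendieck polynomials. Garbali, de Gier and Wheeler \cite{GdGW} found a matrix product that contains the Macdonald and spin Hall--Littlewood families. They hoped for Cauchy, branching and Pieri identities, and for a link between Macdonald theory and $K$-theory. Borodin and Wheeler \cite{BW} also raised the problem of unifying the known families.

A characteristic feature of the $K$-theoretic setting is a finiteness theorem. A stable Grothendieck polynomial has unbounded degree as the number of variables grows, so one would expect a product of two of them to have an infinite expansion. Buch \cite{Buch} deduced from his Littlewood--Richardson rule that the expansion is finite, and Yeliussizov \cite{Yel} gave another proof. Gunna and Yeliussizov \cite{GY} recently extended the theorem to inhomogeneous $q$-Whittaker polynomials, which are a degenerate case of the spin $q$-Whittaker polynomials. Structure constants of spin Hall--Littlewood functions are studied in \cite{GWZ}. All of these results lie on $qt=0$.

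In this paper we construct a family $G_\lambda(y_1,\dots,y_n;q,t;u,v)$ for which finiteness holds at general $q$ and $t$. Up to normalisation, it has the following reductions:
\[
\begin{array}{l|l}
u=v=0 & \text{Macdonald}\\
q=0,\ \ y_i=(x_i-v)/(1-ux_i) & \text{spin Hall--Littlewood}\\
t=0 & \text{spin $q$-Whittaker}\\
t=v=0 & \text{inhomogeneous $q$-Whittaker}\\
q=t=v=0 & \text{stable Grothendieck}
\end{array}
\]
Our main results describe the algebra that this family spans.

{\bf 1.} The product $G_\mu G_\nu$ is a linear combination of those $G_\lambda$ for which
\[
\ell(\lambda)\le \ell(\mu)+\ell(\nu),\qquad \lambda_1\le\mu_1+\nu_1,
\]
with coefficients independent of $n$ (Theorem \ref{th:finite}). These bounds are sharp for all $\mu,\nu$. The theorem contains the finiteness theorems of \cite{Buch,GY}. To our knowledge it is new even for the spin $q$-Whittaker polynomials.

{\bf 2.} Over the field of fractions, the span of the $G_\lambda$ is a polynomial ring. Its generators are explicit products $\prod_j\hat r_w(y_j)$, indexed by binary Lyndon words $w$ of length at least two (Theorem \ref{th:lyndon}). Macdonald's map $\omega_{q,t}$ deforms to this ring (Theorem \ref{th:dual}).

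{\bf 3.} Each $G_\lambda$ is an entry of a product of commuting finite matrices, and the family obeys a Cauchy identity with a factorised kernel (Theorem \ref{th:cauchy}).

The method is to replace the two commuting dilations $\xi\mapsto t\xi$ and $\xi\mapsto q\xi$ in the Macdonald kernel by two M\"obius maps. The condition that the new kernel be a polynomial defines a finite algebra, which deforms the cohomology ring of a Grassmannian. Its points are unions of periodic orbits, and our symmetric polynomials are linear forms on it. We select a basis by alternately adding a column and adding a variable. This alternation is borrowed from the integral formulae of \cite{MY,AOS}, and the moving base point in it is modelled on the interpolation recursions of \cite{Knop,Sahi}.

Our construction differs from that of \cite{GdGW}, and we make no claim about the polynomials defined there. We also do not achieve the probabilistic unification proposed in \cite{GdGW}: the example in Section \ref{se:ex} has a negative structure constant.

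\subsection{Layout of the paper}

Section \ref{se:kernel} introduces the kernel and the finite algebras. Their rank is computed in Section \ref{se:proof}. In Section \ref{se:poly} we define $G_\lambda$ and prove finiteness. Section \ref{se:mp} gives the matrix product and the Cauchy identity, and Section \ref{se:orbits} determines the structure of the ring. The reductions are proved in Sections \ref{se:mac}--\ref{se:sqw}.

\subsection{Notation and conventions}

Let $\OO$ be the ring of rational functions in $q,t$ over $\mathbb Q$ that are regular at $q=t=0$. We work over $R=\OO[[u,v]]$, whose field of fractions is $\KK$. Infinite sums converge as formal power series over $\OO$. We assign degrees by
\[
\deg y_j=\deg v=1,\qquad \deg\xi_i=\deg u=-1,
\]
and say that a series has degree $d$ if all its monomials do.

We write $[N,M]$ for the set of partitions with $\ell(\lambda)\le N$ and $\lambda_1\le M$. Let $\V_{N,M}$ be the $R$-module of symmetric polynomials in $y_1,\dots,y_N$ in which no exponent exceeds $M$. It has the monomial basis $m_\lambda$, $\lambda\in[N,M]$, and rank $\binom{N+M}{N}$.

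\section{A Cauchy kernel and its truncations}\label{se:kernel}

\subsection{Two M\"obius maps}

Define
\[
Q(\xi)=q\xi,\qquad
T(\xi)=\frac{(t-uv)\xi-(1-t)u}{1-tuv+(1-t)v\xi},\qquad
T^*(y)=\frac{(t-uv)y-(1-t)v}{1-tuv+(1-t)uy}.
\]
In the coordinates
\begin{equation}\label{coord}
a=\frac{\xi+u}{1+v\xi},\qquad x=\frac{y+v}{1+uy},
\end{equation}
the maps $T$ and $T^*$ are $a\mapsto ta$ and $x\mapsto tx$. In particular $T(-u)=-u$ and $T^*(-v)=-v$.

\subsection{The kernel}

Let $\Lambda_N=R[[e_1,\dots,e_N]]$ be the ring of symmetric power series in $\xi_1,\dots,\xi_N$. Set
\begin{equation}\label{kernel}
\Pi_N(y)=\prod_{i=1}^N\frac{(yT(\xi_i);q)_\infty}{(y\xi_i;q)_\infty}=\sum_{k\ge0}g_ky^k .
\end{equation}
By the $q$-binomial theorem, $g_k$ lies in $\Lambda_N$. It has degree $-k$, so it vanishes to order at least $k$ in the variables $(\xi,u)$. Put $p(y)=\prod_i(1-y\xi_i)$ and $p^T(y)=\prod_i(1-yT(\xi_i))$. Then $r=\Pi_N$ solves
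\begin{equation}\label{diff}
p(y)\,r(y)=p^T(y)\,r(qy),\qquad r(0)=1 .
\end{equation}
Since every $1-q^k$ with $k\ge1$ is a unit, it is the only power series solution over any $\Lambda_N$-algebra.

\subsection{The finite algebras}

\begin{defn}{\rm
Let $J_M\subset\Lambda_N$ be the ideal generated by all $g_k$ with $k>M$, and put $A_{N,M}=\Lambda_N/J_M$. We write $r(y)=\sum_{k=0}^Mr_ky^k$ for the image of $\Pi_N(y)$, and $r_\lambda=\prod_ir_{\lambda_i}$.}
\end{defn}

By uniqueness in \eqref{diff}, we have the presentation
\begin{equation}\label{pres}
A_{N,M}=R[[e_1,\dots,e_N,r_1,\dots,r_M]]/(f_1,\dots,f_{N+M}),
\end{equation}
where $f_k$ is the coefficient of $y^k$ in $p(y)r(y)-p^T(y)r(qy)$.

\begin{thm}\label{th:free}
The algebra $A_{N,M}$ is a free $R$-module with basis $r_\lambda$, $\lambda\in[N,M]$. The elements $e_i$ are nilpotent in $A_{N,M}/(u,v)$.
\end{thm}

The proof is given in Section \ref{se:proof}. By this theorem, the construction in Section \ref{se:poly} commutes with setting any of $q,t,u,v$ to zero.

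\begin{lem}\label{le:union}
Splitting the variables $\xi_i$ into two groups defines a homomorphism
\[
A_{N+N',M+M'}\longrightarrow A_{N,M}\otimes_RA_{N',M'},\qquad r(y)\longmapsto r(y)\otimes r(y).
\]
In particular, there are homomorphisms $A_{N+1,M}\to A_{N,M}$ and $A_{N,M+1}\to A_{N,M}$ that send $r(y)$ to $r(y)$.
\end{lem}

\begin{proof}
The target is $(u,v)$-adically complete, and the images of the $e_i$ are nilpotent modulo $(u,v)$. The substitution is therefore defined on $\Lambda_{N+N'}$. It sends the kernel to $r(y)\otimes r(y)$, so it kills $g_k$ for $k>M+M'$. For the last statement, use $A_{1,0}=A_{0,1}=R$, in both of which $r(y)=1$.
\end{proof}

\section{A new class of symmetric polynomials}\label{se:poly}

\subsection{Adding a variable}

Let $A_{N,M}^*$ be the module of $R$-linear forms on $A_{N,M}$. Since $r(y_1)\cdots r(y_N)=\sum_{\lambda\in[N,M]}r_\lambda m_\lambda(y)$, Theorem \ref{th:free} says that
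\begin{equation}\label{iso}
A_{N,M}^*\longrightarrow\V_{N,M},\qquad \phi\longmapsto\phi\big(r(y_1)\cdots r(y_N)\big)
\end{equation}
is an isomorphism. Throughout, $c$ denotes an element of $R$ of degree $1$, possibly zero. Then $c\in vR$, so $r(c)$ is invertible. If $f\in\V_{N,M}$ corresponds to $\phi$, define
\begin{equation}\label{lift}
L_cf=\phi\big(r(c)^{-1}\,r(y_1)\cdots r(y_{N+1})\big)\in\V_{N+1,M}.
\end{equation}
This is independent of $M$ by Lemma \ref{le:union}, and $(L_cf)|_{y_{N+1}=c}=f$.

\subsection{The polynomials}

\begin{defn}\label{de:G}{\rm
For $\ell(\lambda)\le n$, define $G_\lambda(y_1,\dots,y_n\,|\,c)$ to be $1$ if $n=0$, and otherwise by
\begin{equation}\label{rec}
G_\lambda(y_1,\dots,y_n\,|\,c)=
\begin{cases}
\displaystyle\prod_{j=1}^n(y_j-c)\cdot G_{\lambda-1^n}(y_1,\dots,y_n\,|\,qc), & \lambda_n>0,\\[3mm]
L_c\,G_\lambda\big(y_1,\dots,y_{n-1}\,|\,T^*(c)\big), & \lambda_n=0.
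\end{cases}
\end{equation}
The \emph{spin Macdonald polynomial} is $G_\lambda(y_1,\dots,y_n)=G_\lambda(y_1,\dots,y_n\,|-v)$. We set it to zero if $n<\ell(\lambda)$.}
\end{defn}

\begin{lem}\label{le:basis}
For each $c$, the polynomials $G_\lambda(y_1,\dots,y_N\,|\,c)$ with $\lambda\in[N,M]$ form a basis of $\V_{N,M}$.
\end{lem}

\begin{proof}
The case $N=0$ is trivial. For $N>0$, setting $y_N=c$ maps $\V_{N,M}$ onto $\V_{N-1,M}$, and $L_c$ is a section of this map. The kernel is $\prod_j(y_j-c)\,\V_{N,M-1}$, where $\V_{N,-1}=0$. Induction on $N+M$ completes the proof.
\end{proof}

\subsection{Finite product expansions}

Put $\hat r(y)=r(y)/r(-v)$. To each $\phi\in A_{N,M}^*$ we attach the sequence of symmetric polynomials
\begin{equation}\label{seq}
f^{(n)}=\phi\big(\hat r(y_1)\cdots\hat r(y_n)\big),\qquad n\ge0 .
\end{equation}
It is \emph{stable}, meaning that $f^{(n+1)}|_{y_{n+1}=-v}=f^{(n)}$. Let $\Gamma_{N,M}$ be the module of all such sequences. By \eqref{iso}, the map $f\mapsto f^{(N)}$ is an isomorphism from $\Gamma_{N,M}$ to $\V_{N,M}$, and $f$ determines $\phi$. By Lemma \ref{le:union}, the modules $\Gamma_{N,M}$ increase with $N$ and $M$. We denote their union by $\Gamma$.

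\begin{thm}\label{th:finite}
The sequences $G_\lambda$ with $\lambda\in[N,M]$ form a basis of $\Gamma_{N,M}$. For all partitions $\mu,\nu$ there are $c^\lambda_{\mu\nu}\in R$, independent of $n$, such that
\begin{equation}\label{LR}
G_\mu(y_1,\dots,y_n)\,G_\nu(y_1,\dots,y_n)
=\sum_{\lambda\in[\ell(\mu)+\ell(\nu),\,\mu_1+\nu_1]}c^\lambda_{\mu\nu}\,G_\lambda(y_1,\dots,y_n).
\end{equation}
\end{thm}

\begin{proof}
If $f\in\Gamma_{N,M}$ and $n\ge N$, then $f\in\Gamma_{n,M}$. Comparing \eqref{lift} with \eqref{seq} gives $f^{(n+1)}=L_{-v}f^{(n)}$.

Let $\ell=\ell(\lambda)$, and let $f\in\Gamma_{\ell,\lambda_1}$ be the sequence with $f^{(\ell)}=G_\lambda(y_1,\dots,y_\ell)$. Since $T^*(-v)=-v$, the second line of \eqref{rec} gives $f^{(n)}=G_\lambda(y_1,\dots,y_n)$ for all $n\ge\ell$. For $n<\ell$ we have $f^{(n)}=0$, because $f^{(\ell)}$ is divisible by $y_\ell+v$. Thus $G_\lambda=f\in\Gamma_{\ell,\lambda_1}$, and the first assertion follows from Lemma \ref{le:basis}.

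Now let $\phi\in A^*_{N,M}$ and $\phi'\in A^*_{N',M'}$. Pull back $\phi\otimes\phi'$ along the map of Lemma \ref{le:union}. The sequence attached to the resulting form is the product of the sequences attached to $\phi$ and $\phi'$. Hence $\Gamma_{N,M}\Gamma_{N',M'}\subset\Gamma_{N+N',M+M'}$, which gives \eqref{LR}.
\end{proof}

\section{Matrix product expression and Cauchy identity}\label{se:mp}

Let $\phi_\lambda\in A^*_{N,M}$ be the form corresponding to $G_\lambda$, and let $h_\lambda$ be the dual basis of $A_{N,M}$. For every $n$ we then have
\begin{equation}\label{finiteCauchy}
\hat r(y_1)\cdots\hat r(y_n)=\sum_{\lambda\in[N,M]}G_\lambda(y_1,\dots,y_n)\,h_\lambda .
\end{equation}
The case $n=0$ gives $h_\varnothing=1$. By \eqref{finiteCauchy} for large $n$, the map from a larger algebra onto $A_{N,M}$ sends $h_\lambda$ to $h_\lambda$ if $\lambda\in[N,M]$, and to zero otherwise. It follows that the \emph{skew polynomials}
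\[
G_{\lambda/\mu}(y_1,\dots,y_n)=\phi_\lambda\big(h_\mu\,\hat r(y_1)\cdots\hat r(y_n)\big)
\]
do not depend on $N$ and $M$, provided that $[N,M]$ contains $\lambda$ and $\mu$. They belong to $\Gamma_{\ell(\lambda),\lambda_1}$, and they vanish unless $\mu\in[\ell(\lambda),\lambda_1]$.

\begin{thm}\label{th:cauchy}
{\rm(i)} The matrices $\mathsf A(y)=(G_{\lambda/\mu}(y))_{\lambda,\mu\in[N,M]}$ commute, and
\[
G_\lambda(y_1,\dots,y_n)=\langle\lambda|\mathsf A(y_1)\cdots\mathsf A(y_n)|\varnothing\rangle .
\]
For two sets of variables $Y,Y'$ we have the finite branching rule $G_\lambda(Y,Y')=\sum_\mu G_{\lambda/\mu}(Y)G_\mu(Y')$. Thus $\Gamma$ is a bialgebra.

{\rm(ii)} There are $H_\lambda\in\Lambda_N$, indexed by partitions of length at most $N$, such that $H_\varnothing=1$ and
\begin{equation}\label{Cauchy}
\sum_{\ell(\lambda)\le N}G_{\lambda/\mu}(y_1,\dots,y_n)\,H_\lambda(\xi_1,\dots,\xi_N)
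=H_\mu(\xi_1,\dots,\xi_N)\prod_{j=1}^n\frac{\Pi_N(y_j)}{\Pi_N(-v)}
\end{equation}
for all $n$ and all $\mu$ with $\ell(\mu)\le N$.
\end{thm}

The case $\mu=\varnothing$ of \eqref{Cauchy} is the Cauchy identity. The case $n=1$ is a Pieri identity for the $H_\lambda$.

\begin{proof}
The matrix $\mathsf A(y)$ represents multiplication by $\hat r(y)$ in the basis $h_\lambda$ of the commutative algebra $A_{N,M}$. This proves (i).

For (ii), fix $N$. Every element of $J_M$ vanishes to order greater than $M$ in $(\xi,u)$. The ideal $J_M$ is also closed, since $\Lambda_N$ is Noetherian and complete. Hence $\Lambda_N=\varprojlim_MA_{N,M}$. The compatible elements $h_\lambda$ define $H_\lambda\in\Lambda_N$, and $H_\lambda\in J_M$ whenever $\lambda_1>M$. The sum in \eqref{Cauchy} therefore converges. Modulo $J_M$, the identity is the expansion of $h_\mu\hat r(y_1)\cdots\hat r(y_n)$ in the basis $h_\lambda$. Since $M$ is arbitrary, it holds in $\Lambda_N[[y_1,\dots,y_n]]$.
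\end{proof}

\section{Periodic orbits and the structure of the ring}\label{se:orbits}

\subsection{Free generators}

Let $w$ be a non-empty word with $i$ letters $T$ and $j$ letters $Q$. Apply the corresponding maps in turn, starting with the first letter. The composite has the form $\xi\mapsto(\alpha\xi+\beta)/(\gamma\xi+\delta)$. Here $\beta\in uR$ and $\gamma\in vR$, while $\alpha\equiv t^iq^j$ and $\delta\equiv1$ modulo $(u,v)$. Its fixed points solve
\begin{equation}\label{quad}
\gamma\xi^2+(\delta-\alpha)\xi-\beta=0 .
\end{equation}
Since $\delta-\alpha$ is a unit, Hensel's lemma gives a unique solution $\xi_w\in uR$. By uniqueness, the first letter of $w$ maps $\xi_w$ to $\xi_{w'}$, where $w'$ is obtained by moving that letter to the end.

A \emph{Lyndon word} is a word that is lexicographically smaller than each of its non-trivial rotations; we take $Q<T$. For a Lyndon word $w$, let $X_w$ consist of the points $\xi_{w'}$ for the rotations $w'$ of $w$ that begin with $T$. Define $Z_w$ in the same way, using the rotations that begin with $Q$. Put
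\[
r_w(y)=\prod_{\zeta\in Z_w}(1-\zeta y),\qquad
\hat r_w(y)=\frac{r_w(y)}{r_w(-v)},\qquad
E_w=\prod_{j=1}^n\hat r_w(y_j).
\]
For the two words of length one, $E_T=E_Q=1$.

\begin{thm}\label{th:lyndon}
The ring $\Gamma\otimes_R\KK$ is the polynomial ring over $\KK$ in the elements $E_w$, where $w$ runs over the Lyndon words of length at least two. A basis of $\Gamma_{N,M}\otimes_R\KK$ is given by the monomials whose words contain in total at most $N$ letters $T$ and at most $M$ letters $Q$.
\end{thm}

\begin{proof}
Let $\ww$ be a multiset of Lyndon words containing exactly $N$ letters $T$ and $M$ letters $Q$. By the Chen--Fox--Lyndon factorisation theorem \cite[Theorem 5.1.5]{Lot}, such multisets correspond bijectively to words with the same letters. There are therefore $\binom{N+M}N$ of them.

Let $X$ and $Z$ be the multiset unions of the $X_w$ and of the $Z_w$ over $w\in\ww$. Moving every point one step along its orbit gives
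\begin{equation}\label{XZ}
X\cup Z=T(X)\cup Q(Z).
\end{equation}
This says that $r_\ww=\prod_{w\in\ww}r_w$ solves \eqref{diff} when $\{\xi_i\}=X$. Evaluation at $X$ is thus a homomorphism $\chi_\ww:A_{N,M}\to R$ that sends $r$ to $r_\ww$. Its sequence \eqref{seq} is $E_\ww=\prod_{w\in\ww}E_w$.

We claim that these homomorphisms are distinct. At $v=0$, the point $\xi_w$ is a polynomial in $q,t,u$ divided by $1-t^iq^j$. We may therefore set $u=-1$ and $q=t=1/3$, so that $Q(\xi)=\xi/3$ and $T(\xi)=(\xi+2)/3$. The point $\xi_w$ now lies in the Cantor set. Its ternary expansion repeats the reversal of $w$, with $0$ for $Q$ and $2$ for $T$. So distinct rotations of Lyndon words give distinct points, and only the word $Q$ gives the point $0$. The polynomial $r_\ww$ therefore determines the words of length at least two in $\ww$, with their multiplicities. The words of length one are then determined by $N$ and $M$. This proves the claim.

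Distinct homomorphisms are linearly independent over $\KK$, and their number equals the rank of $A_{N,M}$. Hence the $E_\ww$ form a basis of $\Gamma_{N,M}\otimes\KK$. Deleting the words of length one gives the stated basis. Letting $N$ and $M$ grow gives the first assertion.
\end{proof}

In particular, each $G_\lambda$ is a finite sum of factorised terms $E_\ww$, with coefficients independent of $n$. Also, $L_c$ can be computed in the basis $\prod_jr_\ww(y_j)$. The coefficients of $G_\lambda$ are thus algebraic functions of $q,t,u,v$, and the only irrationalities are the roots of the quadratics \eqref{quad}.

\begin{cor}
For all $\mu,\nu$ there is a partition $\lambda$ with $c^\lambda_{\mu\nu}\ne0$ that satisfies both $\ell(\lambda)=\ell(\mu)+\ell(\nu)$ and $\lambda_1=\mu_1+\nu_1$.
\end{cor}

\begin{proof}
Grade the polynomial ring by the numbers of letters $T$ and $Q$. By Theorems \ref{th:finite} and \ref{th:lyndon}, an element of $\Gamma_{N,M}$ has a non-zero component of bidegree $(N,M)$ exactly when it involves some $G_\lambda$ with $(\ell(\lambda),\lambda_1)=(N,M)$. This applies to $G_\mu$ and to $G_\nu$. The product of their top components is non-zero, since a polynomial ring is a domain.
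\end{proof}

\subsection{Exchanging $q$ and $t$}

\begin{thm}\label{th:dual}
There is an isomorphism of bialgebras $\Gamma(q,t)\to\Gamma(t,q)$ over $R$ that maps $\Gamma_{N,M}$ onto $\Gamma_{M,N}$. At $u=v=0$ it is Macdonald's map $\omega_{q,t}$.
\end{thm}

\begin{proof}
In \eqref{pres}, write $r(y)=\prod_{j=1}^M(1-\zeta_jy)$. Then $A_{N,M}$ is the ring of power series that are symmetric in $X=\{\xi_i\}$ and in $Z=\{\zeta_j\}$, modulo the equality of all symmetric power series of the two sides of \eqref{XZ}.

The involution $\iota(\xi)=-(\xi+u)/(1+v\xi)$ conjugates $T$ to multiplication by $t$. It conjugates $Q$ to the map $T$ with $t$ replaced by $q$. So $(X,Z)\mapsto(\iota Z,\iota X)$ identifies $A_{N,M}(q,t)$ with $A_{M,N}(t,q)$. These identifications commute with unions of variables, that is, with the maps of Lemma \ref{le:union}. Their transposes give the required isomorphism.

At $u=v=0$ we have $\iota(\xi)=-\xi$, and the isomorphism sends the Macdonald kernel $\prod_j\Pi_N(y_j)$ to $\prod_{i,j}(1+\xi_iy_j)$. This characterises $\omega_{q,t}$ \cite[VI.5]{Mac}.
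\end{proof}

We do not assert that this isomorphism permutes the basis elements.

\subsection{An explicit formula at $v=0$}

The case $v=0$ is the one that joins Macdonald and Grothendieck polynomials. Here Definition \ref{de:G} gives
\[
G_\lambda(y_1,\dots,y_N)=y_1\cdots y_N\,G_{\lambda-1^N}(y_1,\dots,y_N),\qquad N=\ell(\lambda).
\]
The passage to more variables has a determinantal form. The expression $p(y)r(y)-p^T(y)r(qy)$ becomes
\[
B(p,r)=p(y)\,r(y)-\big(1+(1-t)uy\big)^N\,p\Big(\frac{ty}{1+(1-t)uy}\Big)\,r(qy),
\]
which is bilinear in $p$ and $r$. Let $\Delta(p,r)$ be the determinant of the coefficients of $y,\dots,y^{N+M}$ in the polynomials
\[
B(y,r),\dots,B(y^N,r),\qquad B(p,y),\dots,B(p,y^M).
\]
It is a form of degree $N$ in $r_0,\dots,r_M$. Hence there is a linear form $D_p$ on $\V_{N,M}$ such that $D_p(r(y_1)\cdots r(y_N))=\Delta(p,r)$ for all $r$. For $\ww$ and $X$ as in the proof of Theorem \ref{th:lyndon}, put $p_\ww=\prod_{\xi\in X}(1-\xi y)$.

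\begin{prop}
At $v=0$, every $f\in\Gamma_{N,M}$ is given in any number of variables by
\[
f=\sum_\ww\frac{D_{p_\ww}(f^{(N)})}{\Delta(p_\ww,r_\ww)}\,E_\ww .
\]
\end{prop}

\begin{proof}
The proof of Theorem \ref{th:lyndon} applies at $v=0$, so it suffices to treat $f=E_{\ww'}$. If $\ww'\ne\ww$, then
\[
B(p_{\ww'}-p_\ww,\,r_{\ww'})+B(p_\ww,\,r_{\ww'}-r_\ww)=0
\]
is a non-trivial relation among the columns of $\Delta(p_\ww,r_{\ww'})$. That determinant therefore vanishes.

It remains to check that $\Delta(p_\ww,r_\ww)\ne0$. At $v=0$ the relations in \eqref{pres} are weighted homogeneous polynomials in $u,e_i,r_j$. By the graded Nakayama lemma, the corresponding quotient of the polynomial ring is already finite over $\OO[[u]]$, so it equals $A_{N,M}$. Over the fraction field it has as many points as its dimension, so it is reduced. Its Jacobian is therefore non-zero at each point, and this Jacobian is $\pm\Delta(p_\ww,r_\ww)$.
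\end{proof}

\subsection{An example}\label{se:ex}

Let $v=0$ and $b_j=(1-t)u/(1-q^jt)$. Then $r_{QT}=1+b_1y$ and $r_{QQT}=(1+b_2y)(1+qb_2y)$. Since $G_{(k)}(y_1)=y_1^k$, in any number of variables we have
\[
G_1=\frac{E_{QT}-1}{b_1},\qquad
G_2=\frac{E_{QQT}-1}{qb_2^2}-\frac{1+q}{qb_2}\,G_1 .
\]
In two variables this gives
\[
G_2=m_2+\frac{(1+q)(1-t)}{1-qt}\,m_{11}+(1+q)b_2\,m_{21}+qb_2^2\,m_{22},
\]
whose lowest component is $P_2(y;q,t)$. In two variables we also have $G_{11}=m_{11}$, $G_{21}=m_{11}G_1$ and $G_{22}=m_{22}$. By Theorem \ref{th:finite}, a computation in two variables proves that for every $n$,
\[
G_1^2=G_2+\frac{(1-q)(1+t)}{1-qt}\,G_{11}+\big(2b_1-(1+q)b_2\big)G_{21}
-qt\left(\frac{(1-q)(1-t)u}{(1-qt)(1-q^2t)}\right)^{2}G_{22}.
\]
At $q=t=0$ this is the Grothendieck relation $G_1^2=G_2+G_{11}+uG_{21}$. The last term vanishes on both lines $q=0$ and $t=0$.

\section{Specialisation to Macdonald polynomials}\label{se:mac}

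All three reductions use the following criterion. It remains valid, with the same proof, when any of $q,t,u,v$ is set to zero.

\begin{lem}\label{le:recog}
For $\ell(\kappa)<n$, let $K_\kappa$ be a symmetric power series in $y_1,\dots,y_n$ of degree $|\kappa|$. Assume that the $K_\kappa$ are linearly independent at $u=v=y_n=0$, and that
\begin{equation}\label{hyp}
\prod_{j=1}^n\Pi_{n-1}(y_j)=\sum_\kappa K_\kappa(y)\,B_\kappa(\xi)
\end{equation}
for some $B_\kappa\in\Lambda_{n-1}$. If a sum $f=\sum_\kappa b_\kappa K_\kappa$ with $b_\kappa\in R$ is a polynomial, then $f=L_c(f|_{y_n=c})$.
\end{lem}

\begin{proof}
Let $f|_{y_n=c}$ correspond to $\phi\in A^*_{n-1,M}$ under \eqref{iso}. Reduce \eqref{hyp} modulo $J_M$, multiply by $r(c)^{-1}$ and apply $\phi$. This can be done termwise, because for $|\kappa|\ge|\alpha|$ the coefficient of $y^\alpha$ in $K_\kappa$ is divisible by $v^{|\kappa|-|\alpha|}$. It follows that
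\[
f-L_c(f|_{y_n=c})=\sum_\kappa d_\kappa K_\kappa
\]
for some $d_\kappa\in R$. The left side vanishes at $y_n=c$. If some $d_\kappa$ were non-zero, the terms of lowest order in $(u,v)$ would give a relation among the $K_\kappa$ at $u=v=y_n=0$. Separating this relation by degree in $y$ contradicts the hypothesis.
\end{proof}

\begin{prop}
At $u=v=0$ we have $G_\lambda=P_\lambda(y;q,t)$.
\end{prop}

\begin{proof}
Here $T(\xi)=t\xi$ and $c=0$. The Macdonald Cauchy identity \cite[VI (4.13)]{Mac} is \eqref{hyp} with $K_\kappa=P_\kappa$. By Lemma \ref{le:recog}, $P_\lambda$ satisfies the second line of \eqref{rec}. The first line is \cite[VI (4.17)]{Mac}.
\end{proof}

\section{Specialisation to spin Hall--Littlewood functions}

Let $q=0$, and relate $x_i$ to $y_i$ by \eqref{coord}. Put $v_\lambda(t)=\prod_{i\ge0}\prod_{j=1}^{m_i}\frac{1-t^j}{1-t}$, where $m_i$ is the multiplicity of $i$ in $(\lambda_1,\dots,\lambda_n)$. Define
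\begin{equation}\label{sHL}
\mathsf F_\lambda(y_1,\dots,y_n\,|\,c)=\frac1{v_\lambda(t)}\sum_{\sigma\in S_n}
\sigma\Bigg[\prod_{i:\lambda_i>0}(y_i-c)\,y_i^{\lambda_i-1}\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Bigg].
\end{equation}
We have $y+v=(1-uv)x/(1-ux)$. So $(1-uv)^{-\ell(\lambda)}\mathsf F_\lambda(y\,|-v)$ is the stable spin Hall--Littlewood function. It is the symmetrised expression for $F_\lambda(x;t;u,v)/\prod_i(1-ux_i)^{\lambda_1}$ in \cite[Section 7.1]{GdGW}.

\begin{prop}
At $q=0$ we have $\mathsf F_\lambda(y\,|\,c)=\epsilon\,G_\lambda(y\,|\,c)$, where $\epsilon$ is a power series in $uv$ with constant term $1$.
\end{prop}

\begin{proof}
We check \eqref{rec} up to such constants. A direct substitution gives
\begin{equation}\label{cross}
\frac{x_i-tx_j}{x_i-x_j}=\gamma(y_j)\,\frac{y_i-T^*(y_j)}{y_i-y_j},\qquad
\gamma(y)=\frac{1-tuv+(1-t)uy}{1-uv}.
\end{equation}
In particular, \eqref{sHL} is a polynomial in the $y_i$. If $\lambda_n>0$, then $\mathsf F_\lambda(y\,|\,c)=\prod_j(y_j-c)\,\mathsf F_{\lambda-1^n}(y\,|\,0)$. This is the first line of \eqref{rec}.

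Now let $\lambda_n=0$. Sum first over the stabiliser of $\lambda$, as in \cite[III (2.2)]{Mac}. This cancels $v_\lambda(t)$. It leaves a sum over the assignments of the parts to the variables, with one factor \eqref{cross} for each pair with $\lambda_i>\lambda_j$. At $y_n=c$, only the assignments that give $y_n$ a zero part survive. In each of them, \eqref{cross} changes every factor $y_i-c$ into $\gamma(c)(y_i-T^*(c))$. Hence
\begin{equation}\label{restrHL}
\mathsf F_\lambda(y_1,\dots,y_{n-1},c\,|\,c)=\gamma(c)^{\ell(\lambda)}\,\mathsf F_\lambda\big(y_1,\dots,y_{n-1}\,|\,T^*(c)\big).
\end{equation}

In the coordinates \eqref{coord}, the kernel at $q=0$ is
\[
\Pi_{n-1}(y)=\prod_{i=1}^{n-1}\frac{1-va_i}{1-tva_i}\cdot\frac{1-ta_ix}{1-a_ix}.
\]
The Hall--Littlewood Cauchy identity \cite[III (4.4)]{Mac} therefore gives \eqref{hyp} with $K_\kappa=P_\kappa(x_1,\dots,x_n;t)$.

For a symmetric series $h$ in $n-1$ variables, put
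\[
\mathcal Sh=\sum_{k=1}^nh(x_1,\dots,\widehat{x_k},\dots,x_n)\prod_{i\ne k}\frac{x_i-tx_k}{x_i-x_k}.
\]
The symmetrisation formula for Hall--Littlewood polynomials gives
\[
\mathcal SP_\kappa(x_1,\dots,x_{n-1};t)=\frac{1-t^{\,n-\ell(\kappa)}}{1-t}\,K_\kappa .
\]
Since $\lambda_n=0$, summing \eqref{sHL} first over $S_{n-1}$ expresses $\mathsf F_\lambda$ as $\mathcal Sh$ for some $h$. Expanding $h$ in Hall--Littlewood polynomials shows that $\mathsf F_\lambda=\sum_\kappa b_\kappa K_\kappa$. Lemma \ref{le:recog} and \eqref{restrHL} now give the second line of \eqref{rec}, up to the factor $\gamma(c)^{\ell(\lambda)}$.
\end{proof}

\section{Specialisation to spin $q$-Whittaker polynomials}\label{se:sqw}

\subsection{The Borodin--Wheeler family}

Write $(z)_k=(z;q)_k$. When $\lambda/\nu$ is a horizontal strip, put
\begin{align}
\FF_{\lambda/\nu}(y)&=\prod_{i\ge1}
\frac{y^{\lambda_i-\nu_i}(-v/y)_{\lambda_i-\nu_i}\,(-uy)_{\nu_i-\lambda_{i+1}}\,(q)_{\lambda_i-\lambda_{i+1}}}
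{(q)_{\lambda_i-\nu_i}\,(q)_{\nu_i-\lambda_{i+1}}\,(uv)_{\lambda_i-\lambda_{i+1}}},\label{F}\\
\FF^*_{\lambda/\nu}(\xi)&=\prod_{i\ge1}
\frac{\xi^{\lambda_i-\nu_i}(-u/\xi)_{\lambda_i-\nu_i}\,(-v\xi)_{\nu_i-\lambda_{i+1}}\,(q)_{\nu_i-\nu_{i+1}}}
{(q)_{\lambda_i-\nu_i}\,(q)_{\nu_i-\lambda_{i+1}}\,(uv)_{\nu_i-\nu_{i+1}}}.\label{Fstar}
\end{align}
Otherwise set both to zero. Extend them to several variables by summing over chains of partitions. Borodin and Wheeler \cite{BW} proved that the resulting polynomials are symmetric, that they are the $q$-Whittaker polynomials and their duals at zero spin, and that
\begin{equation}\label{BW}
\sum_\lambda\FF_\lambda(y_1,\dots,y_n)\,\FF^*_{\lambda/\nu}(\xi_1,\dots,\xi_N)
=\FF_\nu(y_1,\dots,y_n)\prod_{i,j}\frac{(-uy_j)_\infty(-v\xi_i)_\infty}{(uv)_\infty(\xi_iy_j)_\infty}.
\end{equation}
They take $u=v=s$. Our form follows by evaluating their polynomials at $sy_j/v$ and $s\xi_i/u$, with $s^2=uv$.

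\subsection{Equivalence of polynomials}

\begin{prop}\label{pr:sqw}
At $t=0$ we have $G_\lambda=\prod_{i\ge1}\big((uv)_{\lambda_i-\lambda_{i+1}}\big)^{i}\cdot\FF_\lambda$.
\end{prop}

\begin{proof}
At $t=0$ the maps $T$ and $T^*$ are constant, with values $-u$ and $-v$. The product in \eqref{BW} is therefore $\prod_j\Pi_N(y_j)/\Pi_N(-v)$. We use induction on $n$, and write $\Pi=\Pi_{n-1}$. Put $W_k(y)=\prod_{j=0}^{k-1}(y+vq^j)$. For $\lambda=\kappa+k^n$ with $\kappa_n=0$, the recursion \eqref{rec} gives
\begin{equation}\label{rect0}
G_\lambda(y_1,\dots,y_n)=\prod_{j=1}^nW_k(y_j)\cdot L_{-vq^k}\,G_\kappa(y_1,\dots,y_{n-1}).
\end{equation}

In any chain contributing to $\FF_\lambda(y_1,\dots,y_n)$, the $j$th step creates a new row of length at least $k$. By \eqref{F}, its weight is divisible by $W_k(y_j)$. For the partition $k^n$ there is a single chain, and $\FF_{k^n}=\prod_j\big(W_k(y_j)/(uv)_k\big)$. Hence $K_\kappa=\FF_{\kappa+k^n}/\FF_{k^n}$ is a symmetric polynomial of degree $|\kappa|$.

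Take $\nu=k^n$ and $N=n-1$ in \eqref{BW}. Only partitions $\kappa+k^n$ with $\ell(\kappa)<n$ contribute. Along a chain from $k^n$ to $\kappa+k^n$, the factors of \eqref{Fstar} with $i<n$ do not depend on $k$. The factor with $i=n$ is $(-v\xi)_k/(uv)_k$. Thus
\[
\FF^*_{(\kappa+k^n)/k^n}=\FF^*_\kappa\prod_{i=1}^{n-1}\frac{(-v\xi_i)_k}{(uv)_k}
=\FF^*_\kappa\,\frac{\Pi(-vq^k)}{\Pi(-v)},
\]
and \eqref{BW} becomes
\begin{equation}\label{K}
\sum_{\ell(\kappa)<n}K_\kappa(y)\,\FF^*_\kappa(\xi)
=\frac{\Pi(y_n)}{\Pi(-vq^k)}\prod_{j=1}^{n-1}\frac{\Pi(y_j)}{\Pi(-v)} .
\end{equation}

Set $y_n=-vq^k$, and compare with the case $\nu=\varnothing$ of \eqref{BW} in $n-1$ variables. Expansions in the $\FF^*_\kappa$ are unique, as one sees by taking the terms of lowest order in $(u,v)$. Therefore
\[
K_\kappa|_{y_n=-vq^k}=\FF_\kappa(y_1,\dots,y_{n-1}).
\]
In particular, the $K_\kappa$ are linearly independent at $u=v=y_n=0$. Multiplying \eqref{K} by a unit of $\Lambda_{n-1}$ gives \eqref{hyp}. Lemma \ref{le:recog} now yields $K_\kappa=L_{-vq^k}\FF_\kappa$. So $\FF_\lambda$ satisfies \eqref{rect0} with an extra factor $((uv)_k)^{-n}$ on the right, which completes the induction.
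\end{proof}

\begin{cor}
The product $\FF_\mu\FF_\nu$ of two spin $q$-Whittaker polynomials is a linear combination of the $\FF_\lambda$ with $\lambda\in[\ell(\mu)+\ell(\nu),\mu_1+\nu_1]$. The coefficients do not depend on the number of variables.
\end{cor}

\begin{proof}
Combine Theorem \ref{th:finite} with Proposition \ref{pr:sqw}.
\end{proof}

At $v=0$ the parameter $u$ can be rescaled to $-1$. Then \eqref{F} is the branching weight of the inhomogeneous $q$-Whittaker polynomials of \cite{GY}. Setting also $q=0$ gives the stable Grothendieck polynomials.

\section{Proof of Theorem \ref{th:free}}\label{se:proof}

Write $A=A_{N,M}$ and use the presentation \eqref{pres}.

At $q=t=u=v=0$ we have $T=0$, so the relations read $p(y)r(y)=1$. They define the cohomology ring of the Grassmannian of $N$-planes in $\mathbb C^{N+M}$, and $r_k$ is the $k$th complete symmetric polynomial in the $\xi_i$. In this ring the Schur polynomials $s_\lambda$ with $\lambda\in[N,M]$ form a basis, and all other Schur polynomials vanish. The Kostka matrix is unitriangular. Hence the $r_\lambda$ with $\lambda\in[N,M]$ form a basis of $A/(q,t,u,v)$.

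At $u=v=0$ the relations read $p(y)r(y)=p(ty)r(qy)$. They are homogeneous polynomials when $e_k$ and $r_k$ are given weight $k$. So $A/(u,v)$ is the completion of a graded $\OO$-algebra whose graded pieces are finitely generated. By the previous paragraph and Nakayama's lemma, the pieces of weight greater than $NM$ vanish. Thus $A/(u,v)$ is finite over $\OO$, and the $e_i$ are nilpotent in it. Since $R$ and $A$ are $(u,v)$-adically complete, $A$ is finite over $R$ \cite[Theorem 8.4]{Mat}.

The power series ring in \eqref{pres} is a regular local ring of dimension $N+M+4$. Its quotient by the $N+M+4$ elements
\[
f_1,\dots,f_{N+M},\ q,\ t,\ u,\ v
\]
has finite length, so these elements form a regular sequence \cite[Theorem 17.4]{Mat}. Therefore $q,t,u,v$ is a regular sequence on $A$. By the Auslander--Buchsbaum formula \cite[Theorem 19.1]{Mat}, $A$ is free over the four-dimensional regular local ring $R$. The $r_\lambda$ form a basis modulo the maximal ideal of $R$, so they form a basis of $A$. \qed

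\section{Conclusion}

The finiteness of Grothendieck products persists for general $q$ and $t$, and with both spin parameters present. It follows from the polynomial solutions of the single difference equation \eqref{diff}: there are finitely many of each size, and they are closed under multiplication. The same equation gives the free generators of the ring, the exchange of $q$ and $t$, the matrix product and the Cauchy identity. We have not found a tableau formula for $G_\lambda$ or a combinatorial rule for $c^\lambda_{\mu\nu}$, and both remain open.

\end{document}
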